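\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IAut}{IAut}
\DeclareMathOperator{\IOut}{IOut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ODer}{ODer}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hL}{\hat{L}H}
\newcommand{\hT}{\hat{T}H}
\newcommand{\hR}{\hat{\R}\pi}
\newcommand{\Th}{\bar{\Theta}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Mg}{\mathcal{M}_g}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Characteristic classes by averaging expansions]
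{Characteristic classes of fiber bundles by averaging expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Matsuyuki and Terashima that the
cohomology of a Lie algebra of derivations yields characteristic classes of
fiber bundles. Expansions of the fundamental group of the fiber form a tower of
affine bundles, so a partition of unity supplies both the flat connection and
the homotopy proving independence of choices. Neither a metric nor a splitting
hypothesis is needed, and the classes agree with those defined by any fiberwise
metric. For closed surface bundles we recover the Morita-Miller-Mumford classes.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to simplify the construction of characteristic classes of fiber
bundles due to Matsuyuki and Terashima \cite{MT}. Let $E\to B$ be a bundle with
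fiber $X$, and put $\pi=\pi_1(X)$ and $H=H_1(X;\R)$. An expansion of $\pi$
identifies its Malcev Lie algebra with a quotient $\hL/I$ of the completed free
Lie algebra. In \cite{MT}, a fiberwise metric produces a family of expansions
through Hodge theory and iterated integrals. The difficulty is that the ideal
$I$ then moves with the point of $B$. It is brought back to a fixed ideal by two
separate arguments. One applies when the structure group acts trivially on $H$.
The other applies when $I$ is homogeneous and a module of derivations splits.

We avoid this difficulty by fixing $I$ first and choosing the expansions one
degree at a time. In each degree the possible choices form an affine space, so
local choices can be averaged. The same averaging connects any two families. If
$M_E$ is the covering of $B$ determined by the monodromy, the construction is the
following sequence of equivariant liftings along affine bundles:
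\[
\xymatrix{M_E\ar@{-->}[d]_s\ar[drr]\ar[drrr]\ar[drrrr]&&&&\\
\{\text{expansions}\}/\text{conjugacy}\ar[r]&\cdots\ar[r]&Y_3\ar[r]&Y_2\ar[r]&
Y_1=\text{pt}.}
\]

We obtain a flat connection and a chain map from the invariant
Chevalley-Eilenberg complex to the de Rham complex of $B$, whose effect on
cohomology is independent of all choices (Theorem \ref{thm:main}). The only
condition is that the structure group preserve $I$. This covers both cases of
\cite{MT} at once and removes the splitting hypothesis. The families defined by
metrics are particular choices of $s$, so the classes are exactly those of
\cite{MT}. Chen's theorem enters only in making this comparison. For surfaces we
use, as \cite{MT} does, the theorems of Morita \cite{Mor} and Kawazumi-Morita
\cite{KM} on the extended Johnson homomorphism; we do not reprove them.

The Maurer-Cartan form on a space of expansions, its pullback by equivariant
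maps, and its relation to the Johnson homomorphism are due to Kawazumi
\cite{Kaw1,Kaw2} for free groups and to \cite{MT} in general. Invariant flat
forms with pronilpotent coefficients are also a basic tool in Hain's work on
relative completion; see \cite{H}. The construction of \cite{MT} is extended to
$C_\infty$-algebras in \cite{KMT}, again with metrics and a splitting.
Matsuyuki \cite{Mat} gives a simplicial obstruction theory for formal homology
connections, which uses the filtration of a similar torsor and also yields the
Morita-Miller-Mumford classes. Our lifting argument is a smooth equivariant form
of the classical construction of sections of a bundle with contractible fiber
\cite{St}. Our contribution is the observation that it suffices for the whole
construction.

Section 2 describes the space of expansions as a tower of affine bundles.
Subsections 3.1 and 3.2 prove the main theorem, and Subsection 3.3 compares it
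with the construction by metrics. Section 4 treats closed surface bundles.
Numbers of statements in \cite{MT} refer to the arXiv version.

\section{Preliminaries}

Let $\pi$ be a finitely generated group and $H=\pi^{\rm ab}\otimes\R$. We write
$\hR$ for the completed group algebra, $\hT$ for the completed tensor algebra,
and $\hL=\prod_{k\geq1}L_k$ for the completed free Lie algebra. A
\textbf{decomposable ideal} is a closed ideal $I$ of $\hL$ contained in
$L_{\geq2}$. The closed ideal it generates in $\hT$ is also written $I$, and
$\hT/I$ is a complete Hopf algebra with primitive part $\hL/I$. For these notions
see \cite[Appendix A]{Q}. All homomorphisms and derivations are continuous.

\subsection{Automorphisms and derivations}

Let $\IAut(\hL/I)$ be the group of automorphisms inducing the identity on the
abelianization $H$, and $\Der^+(\hL/I)$ the Lie algebra of derivations inducing
zero on it. The series $\exp$ and $\log$ are inverse bijections between them.
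Dividing by the inner automorphisms $\exp\ad(a)$ and the inner derivations
$\ad(a)$, we get the group $\IOut(\hL/I)$ and its Lie algebra $\ODer^+(\hL/I)$.

For the free Lie algebra we abbreviate
\[
G=\IAut(\hL),\qquad \fd=\Der^+(\hL)=\prod_{k\geq1}\Hom(H,L_{k+1}).
\]
Let $\fd_k$ be the product of the factors of index at least $k$, and
$G_k=\exp\fd_k$. Then $G/G_{k+1}$ is a simply connected nilpotent Lie group, and
$G_k/G_{k+1}\cong\Hom(H,L_{k+1})$ is central in it. We use the subgroups
\[
G_I=\{f\in G;\ f(I)=I\},\qquad
K_I=\{f\in G_I;\ f\text{ is inner on }\hL/I\}.
\]
They are the exponentials of the closed subalgebras
$\fd_I=\{D;\ D(I)\subset I\}$ and $\ad(\hL)+\Hom(H,I)$ of $\fd$. An automorphism
of $\hL/I$ can be lifted on the generators $H$, so $G_I/K_I=\IOut(\hL/I)$.

\subsection{Space of expansions}

\begin{defi}[\cite{MT}]
An \textbf{$I$-expansion} is an isomorphism $\theta:\hR\to\hT/I$ of complete Hopf
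algebras with $\theta(x)\equiv1+[x]$ modulo degree $\geq2$ for all $x\in\pi$.
Let $\Th(\pi,I)$ be the set of $I$-expansions modulo inner automorphisms of
$\hL/I$, and $\Th(\pi)$ the union of these sets over all decomposable $I$.
\end{defi}

An element $f\in G$ acts by composition, taking $\Th(\pi,I)$ to $\Th(\pi,f(I))$.
The group $\Out(\pi)$ acts by
$\varphi\cdot\theta=|\varphi|\circ\theta\circ\varphi^{-1}$, where $|\varphi|$ is
the induced element of $\GL(H)$, extended to $\hT$. The two actions are related by
\begin{equation}\label{eq:act}
\varphi\cdot(fy)=\bigl(|\varphi|f|\varphi|^{-1}\bigr)(\varphi\cdot y),
\qquad y\in\Th(\pi).
\end{equation}

\begin{lem}\label{lem:hom}
Expansions exist, and the choice of an $I$-expansion $\theta_0$ identifies
\[
\Th(\pi)=G/K_I,\qquad \Th(\pi,I)=G_I/K_I=\IOut(\hL/I).
\]
\end{lem}

\begin{proof}
Choose $x_1,\dots,x_n\in\pi$ whose classes $X_j$ form a basis of $H$. By
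\cite[Appendix A]{Q}, $\hR$ is the completed enveloping algebra of its primitive
part, which is generated by the $\log x_j$. Hence the map $\hT\to\hR$,
$X_j\mapsto\log x_j$, induces the inverse of an expansion $\theta_*$. It is the
only expansion sending each $x_j$ to $e^{X_j}$. Given any expansion $\theta$, let
$f\in G$ send each $X_j$ to a lift of $\log\theta(x_j)$. Then
$f^{-1}\theta=\theta_*$, so $G$ acts transitively. By definition, $f\theta_0$ has
ideal $I$ if and only if $f\in G_I$, and is conjugate to $\theta_0$ if and only
if $f\in K_I$.
\end{proof}

\subsection{The tower of affine bundles}\label{ss:tower}

Fix a subgroup $\Gamma\subset\Out(\pi)$ and let $S$ be its image in $\GL(H)$. We
call $I$ \textbf{admissible} if $\Th(\pi,I)\neq\emptyset$ and $S$ preserves $I$.
From now on $Y$ denotes either $\Th(\pi)$, or $\Th(\pi,I)$ for an admissible $I$.
In both cases $\Gamma$ acts on $Y$, and $Y=P/K$ with $K=K_I$ and $P=G$ or $G_I$.
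Put
\[
P_k=P\cap G_k,\qquad Y_k=P_k\backslash Y=P/P_kK.
\]
Each $Y_k$ is a finite-dimensional manifold, and $Y_1$ is a point. The map
$Y\to\varprojlim Y_k$ is injective because $K$ is closed. It is surjective
because a compatible sequence has representatives with $f_{k+1}\in f_kP_k$, and
these converge. A map into $Y$ is called smooth if its projections to all $Y_k$
are smooth, and we set $A^*(Y)=\varinjlim A^*(Y_k)$.

\begin{lem}\label{lem:aff}
The projection $Y_{k+1}\to Y_k$ is a principal bundle whose group is a
finite-dimensional vector space $W_k$. The group $\Gamma$ acts smoothly on this
bundle and linearly on $W_k$, with $\gamma(y+w)=\gamma y+\gamma w$.
\end{lem}

\begin{proof}
The vector group $P_k/P_{k+1}$ is central in $P/P_{k+1}$. So the projection is
principal with group $W_k=P_kK/P_{k+1}K$, which is the quotient of $P_k/P_{k+1}$
by the image of $K\cap P_k$. This image is a linear subspace, since $K$ is the
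exponential of a subalgebra. Conjugation by $|\gamma|$ preserves each $P_k$ and
is linear on $P_k/P_{k+1}$, so the second assertion follows from \eqref{eq:act}.
\end{proof}

\section{Characteristic classes}

Let $E\to B$ be a smooth oriented fiber bundle whose fiber $X$ is a closed
connected manifold, and let $\pi=\pi_1(X)$. Take for $\Gamma$ any subgroup of
$\Out(\pi)$ containing the image of the structure group. The transition
functions of $E$ have locally constant images in $\Gamma$. They therefore define
a principal $\Gamma$-covering $M_E\to B$, and
\[
A^*(M_E)^\Gamma=A^*(B).
\]
Symbols such as $H^*_{DR}(Y)^\Gamma$ will always mean the cohomology of the
invariant subcomplex, on which the chain maps of \cite{MT} are defined.

\subsection{Averaging expansions}

In order to include Teichm\"uller space later, we allow finite stabilizers.

\begin{prop}\label{prop:key}
Let $\Gamma$ act smoothly and properly on a manifold $M$. There is a smooth
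equivariant map $s:M\to Y$, and any two such maps are joined by a smooth
equivariant homotopy.
\end{prop}

\begin{proof}
We first show that a smooth equivariant map $a:M\to Y_k$ has a smooth equivariant
lift to $Y_{k+1}$. As $a^*Y_{k+1}$ is an affine bundle, a partition of unity
gives some smooth lift $b$. As the action is proper, there is a smooth function
$\rho\geq0$ on $M$ with $\sum_\gamma\rho(\gamma^{-1}p)=1$, the sum being locally
finite. All the points $\gamma\, b(\gamma^{-1}p)$ lie in the affine space over
$a(p)$, so we can put
\[
\tilde a(p)=\sum_{\gamma\in\Gamma}\rho(\gamma^{-1}p)\;\gamma\, b(\gamma^{-1}p).
\]
This lift is smooth. It is equivariant because $\Gamma$ acts affinely on the
fibers. Starting from the constant map to $Y_1$ and lifting repeatedly, we get $s$.

Now let $s,s'$ be two equivariant maps, with projections $s_k,s'_k$ to $Y_k$.
Suppose that $h_k:M\times[0,1]\to Y_k$ is an equivariant homotopy from $s_k$ to
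$s'_k$; for $k=1$ take the constant map. Lift $h_k$ equivariantly to $\tilde h$
as above, and correct the ends by
\[
h_{k+1}(p,t)=\tilde h(p,t)+(1-t)\bigl(s_{k+1}(p)-\tilde h(p,0)\bigr)
+t\bigl(s'_{k+1}(p)-\tilde h(p,1)\bigr).
\]
The two differences are equivariant maps $M\to W_k$. Thus $h_{k+1}$ is an
equivariant homotopy from $s_{k+1}$ to $s'_{k+1}$ lifting $h_k$. The limit of the
$h_k$ joins $s$ to $s'$.
\end{proof}

Pullback by $s$ is a chain map $A^*(Y)^\Gamma\to A^*(M)^\Gamma$. If $h$ is an
equivariant homotopy, the usual chain homotopy
$\alpha\mapsto\int_0^1\iota_{\partial_t}h^*\alpha\,dt$ preserves invariant forms.
So the induced map on cohomology does not depend on $s$. Finally, a map of
bundles $E'\to E$ over $B'\to B$ induces an equivariant map $M_{E'}\to M_E$, and
its composite with a choice of $s$ for $E$ is a choice of $s$ for $E'$. This
proves the following.

\begin{thm}\label{thm:forms}
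The chain maps $s^*:A^*(Y)^\Gamma\to A^*(B)$, for smooth equivariant
$s:M_E\to Y$, all induce the same homomorphism
$H^*_{DR}(Y)^\Gamma\to H^*_{DR}(B)$. It is natural under isomorphisms and
pullbacks of bundles with the given structure group.
\end{thm}

\subsection{Lie algebra cohomology of derivations}

Let $I$ be admissible and $\fu=\ODer^+(\hL/I)$. Let $C^*(\fu)$ be the complex of
continuous Chevalley-Eilenberg cochains, with the sign convention
$dc(a,b)=c([a,b])$ in degree one.

By Lemma \ref{lem:hom}, the points of $\Th(\pi,I)$ are uniquely of the form
$u\theta_0$ with $u\in\IOut(\hL/I)$. Let $\eta=du\,u^{-1}$ be the right-invariant
Maurer-Cartan form. It takes values in $\fu$, is independent of $\theta_0$, and
is flat: $d\eta=\frac12[\eta,\eta]$. For $c\in C^m(\fu)$ define the $m$-form
\[
c(\eta^m)(v_1,\dots,v_m)=c\bigl(\eta(v_1),\dots,\eta(v_m)\bigr).
\]
In other words, we apply $c$ to the coefficients of
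$\eta\wedge\dots\wedge\eta/m!$. The map $c\mapsto c(\eta^m)$ is multiplicative,
and flatness says that it commutes with $d$ in degree one. Hence it is a chain map.

By \eqref{eq:act}, an element $\gamma\in\Gamma$ acts on the coordinate $u$ as
conjugation by $|\gamma|$ followed by a right translation. Therefore
$\gamma^*\eta=\Ad(|\gamma|)\eta$, and $S$-invariant cochains give
$\Gamma$-invariant forms. Together with Theorem \ref{thm:forms}, this yields the
main theorem.

\begin{thm}\label{thm:main}
Let $I$ be an admissible ideal. There is a smooth equivariant map
$s:M_E\to\Th(\pi,I)$, and the flat connection $s^*\eta$ defines a chain map
\[
C^*(\ODer^+(\hL/I))^S\to A^*(B),\qquad c\mapsto c\bigl((s^*\eta)^m\bigr).
\]
The induced map
\[
\Phi_E:H^*(\ODer^+(\hL/I))^S\to H^*_{DR}(\Th(\pi,I))^\Gamma\to H^*_{DR}(B)
\]
is independent of $s$, and is natural under isomorphisms and pullbacks of
bundles with the given structure group.
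\end{thm}

\begin{rem}\label{rem:cases}
Both situations of \cite[Theorems 3.9 and 3.10]{MT} are included. Suppose that an
$I$-expansion $\theta$ exists.
\begin{enumerate}
\item If the structure group acts trivially on $H$, take for $\Gamma$ the kernel
of $\Out(\pi)\to\GL(H)$. Then $S=1$ and $I$ is admissible.
\item If $I$ is homogeneous, it is admissible for every $\Gamma$. Indeed, for
$\varphi\in\Aut(\pi)$ the associated graded of $\theta\varphi\theta^{-1}$ is an
automorphism of $\hL/I$ equal to $|\varphi|$ on $H$. Hence $|\varphi|(I)=I$.
\end{enumerate}
\end{rem}

\subsection{Relation to the construction by metrics}\label{ss:metric}

The proof of Theorem \ref{thm:main} is complete. We now check that the chain maps
defined in \cite{MT} are among those above. Their definition starts from the
following theorem.

\begin{thm}[Chen \cite{C1,C2}]
A Riemannian metric $\mu$ on $X$ determines a decomposable ideal $I_\mu$ and an
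$\hL$-valued $1$-form on $X$ which is flat modulo $I_\mu$. Its holonomy, given by
iterated integrals, is an $I_\mu$-expansion $\theta_\mu$. The form is built
recursively from harmonic forms using wedge products, $d^*$ and the Green operator.
\end{thm}

These operations are natural under diffeomorphisms and smooth in $\mu$, and a
change of base point conjugates the holonomy. Using iterated integrals along
fixed loops for the lifts in the proof of Lemma \ref{lem:hom}, we can write
$\theta_\mu=f_\mu\theta_0$ with $f_\mu\in G$ smooth in $\mu$. So a fiberwise
metric $\mu$ on $E$ gives a smooth equivariant map $s_\mu:M_E\to\Th(\pi)$. The
chain map of \cite[Theorem 3.2]{MT} is $s_\mu^*$.

Let $I$ be admissible and let $I_p$ be the ideal of $s_\mu(p)$. By a
\textbf{trivialization} we mean a smooth map $F:M_E\to\IOut(\hL)$ with
\[
F(p)(I)=I_p,\qquad F(\gamma p)=|\gamma|F(p)|\gamma|^{-1}.
\]
By \eqref{eq:act}, $F^{-1}s_\mu$ is a smooth equivariant map to $\Th(\pi,I)$. The
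chain maps of \cite[Theorems 3.9 and 3.10]{MT} are those of Theorem
\ref{thm:main} for $s=F^{-1}s_\mu$. In the first, $F$ is arbitrary. In the second,
it comes from a splitting.

For completeness we show that $F$ always exists. For each $k$ choose a complement
$V^k$ to the image of $\fd_I\cap\fd_k$ in $\Hom(H,L_{k+1})$, and put
$V=\prod V^k$. For $f\in G$, consider the equation
\[
\log(e^ve^w)=\log f,\qquad v\in V,\quad w\in\fd_I.
\]
Adding $v'\in V\cap\fd_k$ to $v$ and $w'\in\fd_I\cap\fd_k$ to $w$ changes the left
side by $v'+w'$ modulo $\fd_{k+1}$. So the equation is solved uniquely, degree by
degree, and the solution is smooth in $f$ and $V$. Taking $f=f_\mu$, we see that
exactly one element $F(p)\in\exp V$ carries $I$ to $I_p$.

We may let $V=V_p$ vary smoothly with $p$. By uniqueness, $F$ is a trivialization
whenever $V_{\gamma p}=\Ad(|\gamma|)V_p$. A constant $S$-invariant $V$ is the
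splitting assumed in \cite{MT}. Without that assumption, we can take orthogonal
complements for the inner product on $H$ dual to the $L^2$ product of harmonic
$1$-forms on the fiber. Theorems \ref{thm:forms} and \ref{thm:main} now give the
following.

\begin{thm}\label{thm:metric}
The map $H^*_{DR}(\Th(\pi))^\Gamma\to H^*_{DR}(B)$ induced by $s_\mu^*$ is
independent of the fiberwise metric $\mu$. For an admissible $I$, every $\mu$
determines a trivialization, and hence a chain map
$C^*(\ODer^+(\hL/I))^S\to A^*(B)$. For all metrics and all trivializations, the
induced map on cohomology is $\Phi_E$.
\end{thm}

\section{Closed surface bundles}

Let $X=\Sigma_g$ with $g\geq2$, and let $\Gamma=\Mg\subset\Out(\pi)$ be the
mapping class group, so that $S=\Sp(2g,\Z)$. Take standard generators
$x_1,\dots,x_{2g}$ of $\pi$, with classes $X_i\in H$, and put
\[
\zeta=\prod_{i=1}^gx_ix_{g+i}x_i^{-1}x_{g+i}^{-1},\qquad
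\omega=\sum_{i=1}^g[X_i,X_{g+i}],\qquad \fu=\ODer^+(\hL/(\omega)).
\]
The next lemma is known. Part (1) is the existence of symplectic expansions, and
we recall Massuyeau's argument \cite{Mas}. Part (2) goes back to Johnson \cite{J}
and Morita.

\begin{lem}
{\rm(1)} The ideal $(\omega)$ is admissible.

{\rm(2)} The degree one part $U$ of $\fu$ is $\Lambda^3H/(H\wedge\omega)$.
\end{lem}

\begin{proof}
(1) Clearly $S$ fixes $\omega$. On the free group put $\theta(x_i)=e^{Z_i}$ with
$Z_i\in X_i+L_{\geq2}$. Then $\log\theta(\zeta)\equiv\omega$ modulo $L_{\geq3}$.
For $k\geq2$, adding $R_i\in L_k$ to $Z_i$ changes $\log\theta(\zeta)$ by
$\sum_{i}([R_i,X_{g+i}]+[X_i,R_{g+i}])$ modulo $L_{\geq k+2}$. This is an
arbitrary element of $L_{k+1}=[H,L_k]$. By induction we can arrange
$\log\theta(\zeta)=\omega$, and then $\theta$ descends to an $(\omega)$-expansion
of $\pi$.

(2) The intersection form identifies $\Hom(H,L_2)$ with $H\otimes L_2$, and turns
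$D\mapsto D\omega$ into the bracket $H\otimes L_2\to L_3$, whose kernel is
$\Lambda^3H$. So the derivations with $D\omega\in[H,\omega]$ form
$\Lambda^3H\oplus(H\otimes\omega)$. The second summand consists of those which
vanish on $\hL/(\omega)$. Modulo this summand, $\ad(z)$ is $\pm z\wedge\omega$ for
$z\in H$.
\end{proof}

Let $\pi_{(k)}$ be the lower central series. For $\varphi$ in the Torelli group,
represented by an automorphism of $\pi$, the Johnson homomorphism
$\tau(\varphi)\in U$ is the class of the derivation
\[
[x]\mapsto x^{-1}\varphi(x)\in(\pi_{(2)}/\pi_{(3)})\otimes\R=L_2/\R\omega.
\]

\begin{thm}[\cite{Mor,KM}]\label{thm:KM}
There is a crossed homomorphism $\tilde k:\Mg\to U$ extending $\tau$. The image of
\[
\alpha^{\rm KM}:\Hom(\Lambda^*U,\R)^{\Sp(H)}\to H^*(\Mg;\R),\qquad
c\mapsto c([\tilde k]^m)\quad(m=\deg c),
\]
is the subalgebra generated by the Morita-Miller-Mumford classes.
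\end{thm}

Here cup powers are normalized by $1/m!$, like the powers of $\eta$. The
projection $\fu\to U$ kills brackets, so each such $c$ is also an invariant
cocycle of $\fu$. Its form is $c(\eta_1^m)$, where $\eta_1$ is the $U$-component
of $\eta$. We compare $\eta_1$ with $\tilde k$.

Define $\ell:\Th(\pi,(\omega))\to U$ by letting $\ell(u\theta_0)$ be the degree
one part of $\log u$. This is a homomorphism in $u$. Hence $\eta_1=d\ell$, and
\eqref{eq:act} gives
\begin{equation}\label{eq:ell}
\ell(\varphi\cdot y)=|\varphi|\ell(y)+\kappa(\varphi),\qquad
\kappa(\varphi):=\ell(\varphi\cdot\theta_0).
\end{equation}
In particular $\kappa:\Mg\to U$ is a crossed homomorphism.

\begin{lem}\label{lem:kappa}
We have $[\kappa]=-[\tilde k]$ in $H^1(\Mg;U)$.
\end{lem}

\begin{proof}
For $\varphi$ in the Torelli group, write $\theta_0\varphi^{-1}=e^D\theta_0$. Then
\[
\theta_0(x^{-1}\varphi(x))=\theta_0(x)^{-1}\,e^{-D}(\theta_0(x))\equiv1-D[x]
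\]
modulo degree $\geq3$. Since
$\theta_0(xyx^{-1}y^{-1})\equiv1+\bigl[[x],[y]\bigr]$, this says that
$\kappa(\varphi)=-\tau(\varphi)$. Thus $z=\kappa+\tilde k$ descends to a crossed
homomorphism on $\Sp(2g,\Z)$. We finish by the standard argument with the central
element $-1$, which acts on $U$ as $-1$. Expanding $z(-A)$ in two ways gives
$z(A)+Az(-1)=z(-1)-z(A)$. So $z(A)=\frac12(1-A)z(-1)$ is a coboundary.
\end{proof}

Let $M$ be either the covering $M_E$ of a $\Sigma_g$-bundle or the Teichm\"uller
space $\mathcal T_g$. For finite-dimensional coefficients $W$, there is the usual
multiplicative map
\[
j:H^*(\Mg;W)\to H^*\bigl((A^*(M)\otimes W)^{\Mg}\bigr).
\]
For $M_E$ it is pullback by the classifying map of $E$. For $\mathcal T_g$ it is
the canonical isomorphism with the de Rham cohomology of the moduli space. In
degree one it sends the class of a crossed homomorphism $z$ to $[df]$, for any
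smooth $f:M\to W$ with $f(\varphi p)=\varphi f(p)+z(\varphi)$.

Take $s:M\to\Th(\pi,(\omega))$ as in Proposition \ref{prop:key}. Applying this
description to $f=\ell\circ s$, we get from \eqref{eq:ell} and Lemma
\ref{lem:kappa} that
\[
[s^*\eta_1]=j[\kappa]=-j[\tilde k].
\]
Taking powers and contracting with $c$ proves our last theorem.

\begin{thm}\label{thm:MMM}
For every smooth equivariant $s:M\to\Th(\pi,(\omega))$ and every
$c\in\Hom(\Lambda^mU,\R)^{\Sp(H)}$,
\[
\bigl[c\bigl((s^*\eta)^m\bigr)\bigr]=(-1)^m\,j\,\alpha^{\rm KM}(c).
\]
In particular, the image of $\Phi_E$ contains all Morita-Miller-Mumford classes
of a closed surface bundle $E$, and the same holds over the moduli space.
\end{thm}

The maps on $\mathcal T_g$ obtained in \cite{MT} from hyperbolic metrics are
particular choices of $s$. So Theorem \ref{thm:MMM} and Proposition
\ref{prop:key} contain \cite[Theorems 4.2 and 4.3]{MT}.

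\end{document}
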